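\documentclass[prb,twocolumn,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal loss-resistant Bell-state analysis using a quantum-dot spin
in a lossy microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently a spin in a lossy microcavity can perform an
error-free Bell-state measurement on two photons that arrive at different
times. The limit depends only on the internal cooperativity $C$. The best
analyzers store the first photon in a deliberately biased spin state and use
the second photon to remove the bias. For $C\ge13.7$ we obtain the exact
optimum over all linear-optical schemes with any number of reflections and any
spin rotations between them, and we reach it with one reflection per photon.
At large $C$ the failure probability is half that of gate-based analyzers. At
small $C$ the optimum is asymptotically $C^2/32$, whereas gate-based analyzers
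give $C^4/256$. With one additional storage qubit, our bound is approached for
every $C$. For the quantum-dot micropillar considered by Hu and Rarity, the
efficiency rises from $35.6\%$ at fidelity $0.98$ to $71.6\%$ at unit fidelity.
\end{abstract}

\maketitle

\section{Introduction}

State teleportation and entanglement swapping \cite{bennett,zukowski} both end
in a Bell-state measurement. Without auxiliary photons, a linear-optical
Bell-state analyzer (BSA) succeeds at most half of the time.
\cite{calsamiglia} It also needs both photons at once, so its rate falls with
the product of two channel transmissions. Hu and Rarity \cite{hu} proposed to
reflect the photons one after the other from a microcavity containing a
quantum-dot (QD) spin. The spin stores the first photon until the second
arrives, and all four Bell states are identified. Related schemes use the
reflection gate of Duan and Kimble \cite{duan} or other spin-photon
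interfaces. \cite{bonato,witthaut} The asynchronous measurement has been
demonstrated with a color center \cite{bhaskar} and has recently been analyzed
as an atomic interconnect. \cite{raskop}

The price is the loss inside the cavity. Let $g$ be the coupling strength,
$\gamma$ the trion decay rate, $\kappa$ the output coupling rate and
$\kappa_s$ the side-leakage rate, and write
\begin{equation}
\begin{gathered}
C=\frac{4g^2}{\kappa_s\gamma},\qquad
r=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\\
k=1-r^2,\qquad \epsilon=\frac{1-r^2}{1+r^2}=\frac{2\sqrt{1+C}}{2+C}.
\end{gathered}
\end{equation}
The original BSA fails for $\kappa_s>1.3\kappa$, and at its realistic operating
point it has fidelity $0.98$ and efficiency $35.6\%$. Later work restored unit
fidelity, either by rejecting faulty reflections \cite{yli,lideng,linori,nagib}
or by matching the cavity and attenuating a reference arm. \cite{goto,kikura}
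At best, both methods transmit each photon with probability $r^2$. Nadarloo and
Gholami Ahangaran \cite{budget} have shown that no passive optics improves on
$r^2$ for an exact controlled-Z gate. Two such gates give a complete BSA of
efficiency $r^4$, which is the best figure known to us.

In this work we optimize the Bell-state measurement as a whole, without asking
for an exact gate or an undistorted memory along the way. There are three main
results. (1) For $C\ge C_2\approx13.64$, the largest efficiency of an
error-free single-spin BSA is exactly
\begin{equation}
\eta_1=\frac{2r^2(1-\epsilon^2)}{1+r^2+2r\epsilon}.
\label{eta1}
\end{equation}
At large $C$ this is $1-4/\sqrt C$, against $1-8/\sqrt C$ for $r^4$.
(2) At small $C$ the optimum is asymptotically $r^2/2\simeq C^2/32$, the square
root of the gate-based value up to a constant. (3) Both follow from one
explicit bound $\eta^*(C)$, which is tight for every $C$ if the spin is
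assisted by one storage qubit.

Our schemes combine three known ideas. A Bell measurement between the path and
the polarization of one photon is complete with linear optics. \cite{boschi}
Two partially entangled pairs can be swapped into a maximally entangled one.
\cite{bose} Unequal losses in two reflections can cancel, as in the scheme of
Ref.~\onlinecite{kikura} for one photon and two cavities. Our bound starts from
a relation between absorption and distinguishability \cite{mitchison,budget}
and extends it to a spin that is rotated between reflections and already
carries a qubit.

Section II presents the single-spin BSA, and Sec. III proves the limit on its
efficiency. Section IV discusses the experimental requirements. Section V
treats the BSA with a storage qubit, and Sec. VI concludes.

\section{Bell-state analyzer (single spin)}

We use the weak-excitation model of Ref.~\onlinecite{hu}. A photon of frequency
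$\omega$ is reflected with the cold-cavity amplitude $r_c$ in the states
$|R,\uparrow\rangle$ and $|L,\downarrow\rangle$, and with the hot-cavity
amplitude $r_h$ in $|L,\uparrow\rangle$ and $|R,\downarrow\rangle$. Here
\begin{equation}
\begin{gathered}
r_{j}=\frac{\zeta_j-\kappa/2}{\zeta_j+\kappa/2},\qquad
\zeta_c=\frac{\kappa_s}{2}+i(\omega_c-\omega),\\
\zeta_h=\zeta_c+\frac{C\kappa_s/2}{1+i\delta},\qquad
\delta=\frac{2(\omega_{X^-}-\omega)}{\gamma},
\end{gathered}
\end{equation}
where $\omega_c$ and $\omega_{X^-}$ are the cavity and trion frequencies. Since
$1-r_jr_l^*=\kappa(\zeta_j+\zeta_l^*)/[(\zeta_j+\kappa/2)(\zeta_l^*+\kappa/2)]$,
we have
\begin{equation}
\frac{(1-|r_c|^2)(1-|r_h|^2)}{|1-r_cr_h^*|^2}
=\frac{4(1+C+\delta^2)}{(2+C)^2+4\delta^2}\ge\epsilon^2
\label{pick}
\end{equation}
for all $\kappa$, $\omega_c$ and $\omega$, with equality at $\delta=0$.

In this section everything is resonant. The matched coupling
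$\kappa=\kappa_s\sqrt{1+C}$ gives $r_h=-r_c=r$. \cite{goto} After a fixed wave
plate, a matched reflection applies $r\sigma_z$ to the spin and leaves the
polarization unchanged.

We label $|R\rangle$ and $|L\rangle$ by $0$ and $1$, and prepare the spin in
$|+\rangle$, where $|\pm\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$.
A beam splitter sends photon 1 into a bypass arm $a$ with probability
$\lambda_0$ and into the cavity arm $b$ with probability $\lambda_1/r^2$, so that
\begin{equation}
\lambda_0+\lambda_1/r^2=1.
\label{line}
\end{equation}
Path and spin then emerge in the state
$\sqrt{\lambda_0}|a\rangle|+\rangle+\sqrt{\lambda_1}|b\rangle|-\rangle$.
The arms meet on a beam splitter that separates $R$ from $L$, and both outputs
are analyzed in the $H,V$ basis. The four detectors $D_{mn}$ project the photon
onto
\begin{equation}
[\,|m,a\rangle+(-1)^n|m\oplus1,b\rangle]/\sqrt2,\quad m,n\in\{0,1\}.
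\label{inbell}
\end{equation}
For an input polarization $\alpha_0|0\rangle+\alpha_1|1\rangle$, a click in
$D_{mn}$ leaves the spin in
\begin{equation}
[\sqrt{\lambda_0}\,\alpha_m|+\rangle
+(-1)^n\sqrt{\lambda_1}\,\alpha_{m\oplus1}|-\rangle]/\sqrt2 .
\label{stored}
\end{equation}
The qubit is stored with a known bias $\lambda_1/\lambda_0$. Photon 2 can remove
this bias in two ways.

The first way suits large $C$. We rotate $|+\rangle,|-\rangle$ into
$|\!\uparrow\rangle,|\!\downarrow\rangle$. The polarization of photon 2 is
converted into two $R$-polarized time bins for the reflection and converted
back afterwards. We now use a coupling $\kappa'$ between $\kappa_s$ and
$(1+C)\kappa_s$, so that $r_c=-p_c<0$ and $r_h=p_h>0$. With
$\rho=\sqrt{1-\epsilon^2}$, equality in Eq.~(\ref{pick}) reads
$p_c+p_h=\rho(1+p_cp_h)$. The photon is split between $a$ and $b$ in the
amplitude ratio $\sqrt{p_cp_h}:1$. For the two spin states it returns in
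\begin{equation}
\frac{\sqrt{p_cp_h}|a\rangle-p_c|b\rangle}{\sqrt{1+p_cp_h}}
\quad\text{and}\quad
\frac{\sqrt{p_cp_h}|a\rangle+p_h|b\rangle}{\sqrt{1+p_cp_h}} .
\end{equation}
These states are orthogonal, with squared norms $T_0=\rho p_c$ and
$T_1=\rho p_h$. A further beam splitter maps them onto $a$ and $b$, and the
photon is detected as before, in $D_{m'n'}$. Finally the spin is measured, with
result $\nu=0,1$ for $|+\rangle,|-\rangle$.

If $\lambda_0T_0=\lambda_1T_1$, each of the 32 outcomes acts on the two
polarizations as
\begin{equation}
\sqrt{\frac{\lambda_0T_0}{8}}\sum_{i=0,1}(-1)^{i(n+n'+\nu)}
\langle m\oplus i|_1\langle m'\oplus i|_2 .
\end{equation}
This is a projection onto the Bell state listed in Table~\ref{tab1}. Each Bell
state is announced by eight outcomes, so the efficiency for any input is
$2\lambda_0T_0=2/(1/T_0+1/r^2T_1)$. We choose $\kappa'$ such that
\begin{equation}
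p_c=\frac{\rho r}{r+\epsilon},\qquad p_h=\frac{\rho}{1+r\epsilon},
\label{pc}
\end{equation}
and obtain $\eta_1$ of Eq.~(\ref{eta1}). No feed-forward is needed.

\begin{table}[ht]
\caption{Bell state identified by the two clicks and the spin result in the
large-$C$ scheme, with $\Phi^\pm\propto|RR\rangle\pm|LL\rangle$ and
$\Psi^\pm\propto|RL\rangle\pm|LR\rangle$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Clicks & $n+n'+\nu$ even & $n+n'+\nu$ odd\\
\colrule
$m=m'$ & $\Phi^+$ & $\Phi^-$\\
$m\ne m'$ & $\Psi^+$ & $\Psi^-$\\
\end{tabular}
\end{ruledtabular}
\label{tab1}
\end{table}

The second way suits small $C$. The spin is not rotated, and photon 2 passes
through the same interferometer as photon 1. The spin result $|-\rangle$ selects
the paths $ab$ and $ba$ for the two photons, and both have amplitude
$\sqrt{\lambda_0\lambda_1}$. The clicks then identify a Bell state, with sign
$(-1)^{n+n'}$ and with $\Psi$ for $m=m'$. The efficiency is
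$2\lambda_0\lambda_1$ for each of the four Bell states, and a 50/50 splitter
gives $r^2/2$.

The result $|+\rangle$ selects $aa$ and $bb$, with amplitudes $\lambda_0$ and
$\lambda_1$. If photon 2 is delayed until the spin has been read, attenuating
arm $a$ balances these amplitudes and adds $2\lambda_1^2$. For $r^2\le1/3$ we
may take $\lambda_1=r^2/2k$, and the total is
\begin{equation}
\eta_{\rm low}=\frac{r^2}{2(1-r^2)} .
\label{low}
\end{equation}

\section{Limit on the efficiency}

Let photon 1 be maximally entangled with a remote qubit $A$, and photon 2 with
a remote qubit $B$. An outcome is accepted only if both photons are detected,
because a missing click cannot be told from a loss in the channel. The BSA is
error-free if every accepted outcome leaves $A$ and $B$ in a known maximally
entangled state. Its efficiency $\eta$ is the probability of acceptance, given
that both photons arrive. We call the spin, together with any storage qubits,
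the memory, and we admit all schemes that obey the following rules.

(i) Photon 1 is detected before photon 2 enters. No other photons are supplied,
and $A$ and $B$ are not touched.

(ii) Each photon may pass through any linear optics and may be reflected any
finite number of times, as for example in Ref.~\onlinecite{liu}. The values of
$\kappa$, $\omega_c$ and $\omega$ may be chosen afresh each time. This includes
double-sided cavities, which couple to one superposition of their two ports.

(iii) Between reflections, the memory may undergo any unitary operation.

(iv) The memory may be measured, with feed-forward, at any time except between
the first and the last reflection of photon 2.

For a lone spin, rule (iv) excludes nothing useful. A projective measurement
leaves the spin in a pure state. The chance of success is then at most twice
the smaller eigenvalue of the state of $A$, and a filter on the photon reaches
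this value without further reflections.

We prove that every such error-free BSA satisfies
\begin{equation}
\eta\le\eta^*(C)=
\begin{cases}
\eta_1, & C\ge C_2,\\
\eta_2, & C_1\le C\le C_2,\\
\eta_3, & C\le C_1,
\end{cases}
\label{main}
\end{equation}
where
\begin{align}
\eta_2&=\frac{2r^2y^2}{1+y^2},\qquad
r^2=\frac{2y-1}{y^2}-\frac1{1+y^2},\label{eta2}\\
\frac{2r^2}{\eta_3}&=\min_{r\le x<1}
\left[\frac1{x^2}+\frac{1+r^2-2rx}{1-x^2}\right].\label{eta3}
\end{align}
The second relation in Eq.~(\ref{eta2}) is increasing in $y\in(0,1)$ and fixes
$y$ whenever $r^2<1/2$. With $q=(1-y)(1+y^2)$, the thresholds are defined by
$q=y^{5/2}$, which gives $C_1\approx5.05$, and by $q=ry^3$, which gives
$C_2\approx13.64$.

\emph{One reflection.} Let $\phi=\phi_\uparrow+\phi_\downarrow$ be a vector in
any space that contains the spin. Let
$\phi'=r_\uparrow\phi_\uparrow+r_\downarrow\phi_\downarrow$, where
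$\{r_\uparrow,r_\downarrow\}=\{r_c,r_h\}$. For every unit vector $v$,
\begin{equation}
k\left(|\langle v|\phi\rangle|^2-|\langle v|\phi'\rangle|^2\right)
\le\|\phi\|^2-\|\phi'\|^2 .
\label{lemma}
\end{equation}
To see this, put $p=\|v_\uparrow\|^2$,
$X^2=(1-|r_\uparrow|^2)\|\phi_\uparrow\|^2$ and
$Y^2=(1-|r_\downarrow|^2)\|\phi_\downarrow\|^2$. The right side is $X^2+Y^2$.
By Eq.~(\ref{pick}) and the Cauchy--Schwarz inequality, the bracket on the left
is at most
\[
pX^2+(1-p)Y^2+\frac{2}{\epsilon}\sqrt{p(1-p)}\,XY .
\]
The largest eigenvalue of this quadratic form is
$\frac12+[(p-\frac12)^2+p(1-p)/\epsilon^2]^{1/2}\le\frac12+\frac1{2\epsilon}=1/k$,
as required. Equation~(\ref{lemma}) holds for each photon mode and can be summed
over modes, so it also covers finite pulses.

\emph{The first photon.} Consider the unnormalized state in which the photon
has not been lost. Let $t$ be its squared norm and $\Lambda$ its largest Schmidt
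weight between the memory and the rest, and define
\begin{equation}
M=t-k\Lambda=r^2t+k(t-\Lambda).
\end{equation}
A reflection cannot increase $M$. This follows from Eq.~(\ref{lemma}), with $v$
the leading Schmidt vector before the reflection. Local operations and classical
communication cannot increase the sum of $t-\Lambda$ over outcomes,
\cite{vidal} and so cannot increase the sum of $M$.

Initially $M=r^2$. We may refine the measurement record until every branch is
pure, since each part of an error-free outcome is error-free. Just before
photon 2 is first reflected, a branch then holds $A$ and the memory in a state
$\psi_0|00\rangle+\psi_1|11\rangle$, with $\psi_i=\sqrt{\lambda_i}$ and
$\lambda_0\ge\lambda_1$. Its value of $M$ is $r^2\lambda_0+\lambda_1$. Hence
\begin{equation}
\sum_{\rm branches}(\lambda_0+\lambda_1/r^2)\le1 ,
\label{first}
\end{equation}
and Eq.~(\ref{line}) is the best possible trade-off.

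\emph{The second photon.} Fix one branch, and let $P>0$ be its contribution to
$\eta$. Any early detection of photon 2 can be postponed, because the amplitude
can wait in a delay line and the later memory unitaries can be undone. Let
$\Psi$ be the state after the last reflection, and let
$t_i=\|\langle i|_A\Psi\|^2\le\lambda_i$. From now on $\Lambda$ is the largest
Schmidt weight of $\Psi$ between ($A$, memory) and (photon, $B$). The accepted
events contribute $P/2$ times the identity to the state of $A$, and they
contribute $P/2$ to the sum of $t-\Lambda$. Therefore
\begin{equation}
P/2\le t_0,\qquad P/2\le t_1,\qquad P/2\le t_0+t_1-\Lambda .
\label{three}
\end{equation}

Take positive numbers $w_i,f_i$ with $\sum_iw_i^2/f_i=k$, and let the memory
basis $|0\rangle,|1\rangle$ move with the memory unitaries. The filter
${\rm diag}(\sqrt{f_0},\sqrt{f_1})$ on $A$ commutes with the whole scheme. We
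apply Eq.~(\ref{lemma}) to the filtered state, with
$v=\sum_iw_i|ii\rangle/\sqrt{kf_i}$. It shows that
\[
\sum_if_it_i-\Big\|\sum_iw_i\langle ii|\Psi\rangle\Big\|^2
\]
does not increase in a reflection. Linear optics and memory unitaries do not
increase it either. Put $ku_i^2=\lambda_i-t_i$ with $u_i\ge0$, and choose
$f_i=w_i(w\cdot u)/ku_i$. Comparing the initial and final values gives
\begin{equation}
(w\cdot\psi)^2\le\Big\|\sum_iw_i\langle ii|\Psi\rangle\Big\|^2+(w\cdot u)^2 .
\label{witness}
\end{equation}
The cases $u_i=0$ or $w_i=0$ follow by taking limits.

Let $|e\rangle$ be the unit vector along $\sum_iw_i\langle ii|\Psi\rangle$, and
let $\chi_i=|\langle ii,e|\Psi\rangle|$. The norm in Eq.~(\ref{witness}) is at
most $w\cdot\chi$. By Eq.~(\ref{three}), $\chi$ lies in the convex set
\[
S=\{\chi\ge0:\ \chi_i^2\le t_i,\ \chi_0^2+\chi_1^2\le t_0+t_1-P/2\}.
\]
The set $K$ of vectors $s\chi+cu$, with $\chi\in S$, $s,c\ge0$ and
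$s^2+c^2\le1$, is compact and convex. Equation~(\ref{witness}) says that
$w\cdot\psi\le\max_{z\in K}w\cdot z$ for every $w\ge0$. By the separating
hyperplane theorem, there are $\chi\in S$ and $s\in[0,1]$ such that
\begin{equation}
\psi_i\le s\chi_i+cu_i,\qquad c=\sqrt{1-s^2},
\label{normal}
\end{equation}
for both $i$ at once. We have $s<1$, since $\chi\ge\psi$ would force $P=0$.

Write $x_i=\chi_i/\psi_i\in[0,1]$, and define
\begin{equation}
\begin{aligned}
T(s,x)&=1-\frac{k(1-sx)^2}{1-s^2},\\
Z(s,x)&=T-x^2=\frac{r^2(1-sx)^2-(s-x)^2}{1-s^2}.
\end{aligned}
\end{equation}
Let $T_i$ and $Z_i$ be their values at $x_i$. Equation~(\ref{normal}) gives
$t_i\le\lambda_iT_i$. It follows that $Z_i\ge0$ and that $P/2$ is at most each
of $\lambda_0T_0$, $\lambda_1T_1$ and $\lambda_0Z_0+\lambda_1Z_1$. Rescaling
$\lambda$ by $2/P$ and using Eq.~(\ref{first}), we find $\eta\le2/J$, where $J$
is the minimum of $\lambda_0+\lambda_1/r^2$ subject to $Z_i\ge0$ and
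\begin{equation}
\lambda_0T_0\ge1,\quad\lambda_1T_1\ge1,\quad\lambda_0Z_0+\lambda_1Z_1\ge1 .
\label{prog}
\end{equation}

\emph{The minimization.} The function $T$ is nondecreasing in $x$. The function
$Z$ is strictly concave in $x$ and has its maximum $Z_m$ at $x_m$, where
\begin{equation}
x_m=\frac{ks}{N},\qquad Z_m=\frac{r^2(1-s^2)}{N},\qquad N=1-r^2s^2 .
\end{equation}
As $Z_m\to0$ for $s\to1$, a minimizer exists. If it has $\lambda_iT_i>1$, then
$x_i=x_m$ and the third constraint is tight, since otherwise $\lambda_i$ could
be lowered.

A minimizer always has $\lambda_1T_1=1$. Suppose instead that $\lambda_1T_1>1$,
so that $x_1=x_m$. We may assume $x_0\ge x_m$, and hence $T_0\ge T_1$. Also
$\lambda_0\ge\lambda_1$, or exchanging the labels would lower the cost. Thus
$\lambda_0T_0>1$ and $x_0=x_m$. Moving some weight from $\lambda_1$ to
$\lambda_0$ now lowers the cost, a contradiction. Two cases remain.

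In the first case $\lambda_0T_0=1$. Put $\chi_i=x_i\psi_i$ and
$u_i=\psi_i(1-sx_i)/c>0$. Then $\psi=s\chi+cu$, $\lambda_i=1+ku_i^2$ and
$\chi_0^2+\chi_1^2\le1$. The Cauchy--Schwarz inequality gives
\[
(u_1\psi_0+u_0\psi_1)^2\le u_0^2+u_1^2+4u_0^2u_1^2 ,
\]
which reduces to $\psi_0\psi_1\le(2-k)u_0u_1$. Since $\epsilon=k/(2-k)$, this is
$(\lambda_0-1)(\lambda_1-1)\ge\epsilon^2\lambda_0\lambda_1$, or
\begin{equation}
(\rho^2\lambda_0-1)(\rho^2\lambda_1-1)\ge\epsilon^2 .
\end{equation}
Each factor exceeds $-\epsilon^2$, so both are positive. The inequality of
arithmetic and geometric means yields $\rho^2J\ge1+r^{-2}+2\epsilon/r$, that is,
$2/J\le\eta_1$.

To treat the second case, note that $\lambda_1T_1=1$ implies
$\lambda_0\ge x^2/(TZ_m)$, where $x=x_1$ and $T=T_1$. In either case, therefore,
$2/J\le2r^2\Theta(s,x)$, with
\begin{equation}
\frac1\Theta=\frac{1-s^2+Nx^2}{1-s^2-k(1-sx)^2}
=\frac{r^2}{Z_m}+\frac{1-r^2Z/Z_m}{T}.
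\label{theta}
\end{equation}
The choice $x_0=x_m$, $\lambda_0=x^2/(TZ_m)$ gives equality. It satisfies
$\lambda_0T_0\ge1$ exactly when
\begin{equation}
x^2x_m^2\ge Z_mZ(s,x).
\label{adm}
\end{equation}
In the second case, $\lambda_0T_0>1$, the minimizer is of this form.
Equation~(\ref{adm}) is then strict, so $s,x>0$, and $(s,x)$ is a local maximum
of $\Theta$ on the domain $Z\ge0$.

This domain has two edges with $Z=0$. The lower edge has $x<x_m$ and contains no
local maximum, because raising $x$ there raises both $T$ and $Z$. The upper edge
is $s=(x-r)/(1-rx)$. On it Eq.~(\ref{adm}) holds, and $1/\Theta$ is the bracket
in Eq.~(\ref{eta3}).

For the interior, put $V=ks^2/N$, so that $1-s^2=N(1-V)$ and $k/N=k+r^2V$. For
$0<\theta<1$, the inequality $\Theta\ge\theta$ reads
$(1-\theta)(1-s^2)\ge k(1-sx)^2+\theta Nx^2$. The right side has the minimum
$k\theta/(V+\theta)$, at $x=V/[s(V+\theta)]$. So the inequality can be met at a
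given $s$ if and only if
\[
G\equiv(1-\theta)(1-V)(V+\theta)-\theta(k+r^2V)\ge0 .
\]
An interior local maximum with value $\theta$ requires $G=\partial_VG=0$. With
$y^2=\theta/(1-\theta)$, these two equations give $V=1-y$ and
$r^2y^2=2y-1-\theta$, which is Eq.~(\ref{eta2}). There is thus at most one such
point, and none for $r^2\ge1/2$. Since $G$ is a concave quadratic in $V$ with a
double root, the point is the global maximum of $\Theta$. At this point
\begin{equation}
\begin{gathered}
s^2=\frac{1-y}{1-r^2y},\quad x=\frac sy,\quad x_m=\frac{1-y}{s},\\
Z_m=r^2y,\quad Z=\frac{y^5-q^2}{y(1+y^2)(q+y^2)} .
\end{gathered}
\label{point}
\end{equation}
Using $q+y^2=y(1-r^2y)(1+y^2)$, Eq.~(\ref{adm}) becomes $q\ge ry^3$. The
condition $Z\ge0$ is $q\le y^{5/2}$. As $q$ decreases and $r$ increases with
$y$, both conditions hold exactly for $C_1\le C\le C_2$. In this range
$2/J=\eta_2$.

For $C<C_1$ the interior point lies outside the domain. On $s=0$ or $x=0$ we
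have $\Theta\le r^2<1/4$, while the upper edge gives $\Theta>1/4$ at $x^2=1/2$.
The maximum is therefore on the upper edge, and $2/J=\eta_3$.

For $C\ge C_2$ no interior maximum satisfies Eq.~(\ref{adm}) strictly, so
$2/J\le\max(\eta_1,\eta_3)$. The bracket in Eq.~(\ref{eta3}) equals
\[
\frac1{x^2}+\frac{(1-r)^2}{1-x^2}+\frac{2r}{1+x}\ge(2-r)^2+r ,
\]
and
\begin{multline*}
(2-r)^2+r-2r^2/\eta_1\\
=\frac{1-r}{4r^2}\,(r^5-r^4-2r^3+10r^2-3r-1).
\end{multline*}
The quintic is positive at $r=0.58$, and its derivative is at least $10r-3$ on
$[0,1]$. Since $C\ge C_2$ implies $r>0.58$, we have $\eta_3\le\eta_1$. This
completes the proof of Eq.~(\ref{main}).

The first scheme of Sec. II is therefore optimal for $C\ge C_2$. For small $C$,
Eq.~(\ref{eta3}) gives $\eta^*=(r^2/2)[1+r/\sqrt2+O(r^2)]$, so the second scheme
is asymptotically optimal.

\emph{Imperfect analyzers.} A weaker bound needs neither unit fidelity nor rule
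(iv). In a given branch, apply the filter
${\rm diag}[(\lambda_1/\lambda_0)^{1/4},(\lambda_0/\lambda_1)^{1/4}]$ to $A$, and
evaluate $M$ between ($A$, memory) and (photon 2, $B$). It starts at
$2r^2\sqrt{\lambda_0\lambda_1}$. A final pure state of $A$ and $B$, with filtered
Schmidt weights $\mu_0\ge\mu_1$, has $M=r^2\mu_0+\mu_1\ge2r\sqrt{\mu_0\mu_1}$.
The filter has unit determinant, so $2\sqrt{\mu_0\mu_1}$ is the probability of
that outcome times its concurrence $\mathcal C$. \cite{wootters} The sum of these
products is thus at most $2r\sqrt{\lambda_0\lambda_1}\le r^2\lambda_0+\lambda_1$.
The squared overlap with a Bell state is at most $(1+\mathcal C)/2$. For a mean
squared overlap $F$, Eq.~(\ref{first}) now gives
\begin{equation}
\eta\,(2F-1)\le r^2 .
\label{univ}
\end{equation}

The same quantity $M$ shows why the bias matters. If $\lambda_0=\lambda_1$, each
of the two stages succeeds with probability at most $r^2/(1-k/2)=1-\epsilon$. An
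error-free BSA that first makes an undistorted copy of photon 1 is therefore
limited to $(1-\epsilon)^2$, which is only $C^4/64$ at small $C$.

\section{Experimental challenges}

Table~\ref{tab2} evaluates the formulas above. The last row is the micropillar
of Ref.~\onlinecite{hu}, for which $g=1.7\kappa$, $\kappa_s=0.7\kappa$ and
$\gamma=0.1\kappa$ give $C\approx165$. We keep $g$, $\kappa_s$ and $\gamma$ and
change only the top mirror, to $\kappa\approx12.9\kappa_s$. The system is then
weakly coupled, and the efficiency is $71.6\%$. By Eq.~(\ref{univ}), even
unrestricted control and readout of the memory could not raise it above
$73.3\%$.

\begin{table}[ht]
\caption{Efficiency in percent at unit fidelity. The single-spin column is the
better of the two schemes of Sec. II.}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$C$ & Two gates, $r^4$ & Single spin & $\eta^*$ & $r^2$\\
\colrule
1.25 & 0.16 & 2.08 & 2.31 & 4.00\\
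3 & 1.23 & 6.25 & 7.05 & 11.1\\
8 & 6.25 & 17.3 & 18.0 & 25.0\\
24 & 19.8 & 38.7 & 38.7 & 44.4\\
165 & 53.7 & 71.6 & 71.6 & 73.3\\
\end{tabular}
\end{ruledtabular}
\label{tab2}
\end{table}

For this micropillar, Eq.~(\ref{pc}) asks for $\kappa'\approx11.3\kappa_s$. On
resonance, an external partial mirror in the path of photon 2 has the same
effect as changing the coupling. If one simply keeps $\kappa'=\kappa$, the
efficiency is $(1-\epsilon)^2=71.5\%$. The bias gains little here, but it is
responsible for the change of scaling at small $C$.

Unit fidelity refers to the model of Sec. II with narrow-band photons and ideal
optics. A relative amplitude error $\xi$ and a phase error $\varphi$ between the
arms of the first interferometer cost $(\xi^2+\varphi^2)/4$ in fidelity to
lowest order. For matched reflections, the bandwidth condition can be removed by
error rejection. \cite{yli,lideng} With the qubit in time bins and crossed
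linear polarizers around the cavity, arm $b$ applies $\frac12(r_h-r_c)\sigma_z$
at each frequency, up to a fixed sign. Since $|r_h-r_c|\le2r$, \cite{budget} a
passive filter with response $(r_h-r_c)/2r$ can be placed in arm $a$. The two
arms then share one spectral factor, which lowers only the efficiency.

The spin must stay coherent between the two clicks. In addition, a second photon
that reaches the cavity but is not detected can dephase the spin without
warning. \cite{bhaskar,raskop} As in earlier schemes, a high fidelity requires
that the mean number of photons arriving in the waiting window be small.

The small-$C$ scheme is more sensitive to such errors. A flip between
$|+\rangle$ and $|-\rangle$, or a readout error, with small probability $p$
makes a fraction of about $p(1+r^4)/2r^2$ of the accepted events wrong. Ordinary
spin dephasing escapes this amplification if the qubit is rotated into the
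$|\!\uparrow\rangle,|\!\downarrow\rangle$ basis while it waits.

\section{Bell-state analyzer (spin and storage qubit)}

For $C<C_2$ the bound $\eta^*$ can be approached with one storage qubit $Q$,
such as a nuclear spin. The construction recycles part of the photon, in the
manner of the catalytic query algorithms of Belovs and Yolcu. \cite{belovs} Take
the optimal $s$, $x_i$ and $\lambda_i$ from Sec. III, scaled to satisfy
Eq.~(\ref{line}). Store photon 1 as in Eq.~(\ref{stored}), move the qubit into
the states $|0\rangle,|1\rangle$ of $Q$, and reset the spin to
$|\!\uparrow\rangle$.

Put $e_i=(s-x_i)/[r(1-sx_i)]$. Since $Z_i\ge0$, we have $|e_i|\le1$. A spin
rotation controlled by $Q$, undone after the reflection, turns $r\sigma_z$ into
$r(e_i\sigma_z\pm\sqrt{1-e_i^2}\,\sigma_x)$. We split a pulse in half, use the
two signs on the two halves, and recombine them. The sum port then carries the
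amplitude $re_i$ with the spin unchanged. The difference port carries
$r\sqrt{1-e_i^2}$ with the spin flipped, and it is sent to arm $b$.

Photon 2 is divided into $L$ equal time bins. In round $l$, a beam splitter
mixes bin $l$ with the sum port of the preceding round. One output goes to the
cavity and the other to arm $a$. Relative to the input bin, their amplitudes are
\begin{equation}
U_i^{(l)}=c+sre_iU_i^{(l-1)},\qquad x_i^{(l)}=s-cre_iU_i^{(l-1)},
\end{equation}
with $U_i^{(0)}=0$. These converge geometrically, to $U_i=c/(1-sre_i)$ and to
$x_i$, and $r^2(1-e_i^2)U_i^2=Z_i$. Up to the factor $L^{-1/2}$ and a known
Pauli operator on $A$, a late bin therefore carries the state
\begin{equation}
\sum_i\sqrt{\lambda_i}\,|i\rangle_A|i\rangle_Q
\left(x_i|\!\uparrow\rangle|a\rangle+\sqrt{Z_i}\,|\!\downarrow\rangle|b\rangle\right).
\end{equation}

After the last round, $Q$ and the spin are measured in their Bell basis. This
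leaves $A$ and the path in
$\sqrt{\lambda_0}\,x_0|0,a\rangle\pm\sqrt{\lambda_1Z_1}\,|1,b\rangle$ or in
$\sqrt{\lambda_0Z_0}\,|0,b\rangle\pm\sqrt{\lambda_1}\,x_1|1,a\rangle$. We
attenuate the stronger arm, bin by bin, and detect the photon as in
Eq.~(\ref{inbell}). The fidelity is one for every $L$. As $L\to\infty$, the
efficiency tends to
\begin{equation}
2\min(\lambda_0x_0^2,\lambda_1Z_1)+2\min(\lambda_0Z_0,\lambda_1x_1^2).
\end{equation}
At the optimum $\lambda_0Z_0=\lambda_1x_1^2$, and Eq.~(\ref{adm}) says that
$\lambda_0x_0^2\ge\lambda_1Z_1$. The sum is therefore $2\lambda_1T_1=\eta^*$.

Once storage qubits are present, rule (iv) is a real restriction. Start with
$\lambda_0=1/2$, $\lambda_1=r^2/2$ and the spin in $|+\rangle$. In each of $L$
rounds, send a fraction $d=1/(L+1)$ of the remaining photon to the cavity. Then
make a generalized measurement of the memory. One outcome extracts the component
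$|0\rangle_Q|-\rangle$ together with an equal weight of $|1\rangle_Q|+\rangle$,
and leads to success with probability $2r^2d\lambda_0$. A second outcome
discards $|1\rangle_Q|-\rangle$. The third continues, with $\lambda_0$ multiplied
by $1-d$ and $\lambda_1/\lambda_0$ lowered by $r^2/L$. The total efficiency is
$r^2[1-(1+1/L)^{-L}]$. It tends to $(1-1/e)r^2\approx0.63r^2$, which exceeds
$\eta^*$ at small $C$. For such schemes our only upper bound is
Eq.~(\ref{univ}).

\section{Conclusions}

We have found the highest efficiency at which a single spin in a lossy cavity
can perform an error-free, asynchronous Bell-state measurement for
$C\ge C_2\approx13.64$. One reflection per photon attains it, and further
reflections or spin rotations cannot improve it. At small cooperativity the
optimum scales as $C^2$ instead of $C^4$, because the second photon can cancel a
bias left by the first.

The bound $\eta^*(C)$ is tight for every $C$ with one storage qubit. Two values
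remain open. For a lone spin below $C_2$, the optimum lies between the schemes
of Sec. II and $\eta^*$, and we have fixed it only asymptotically. For a larger
memory that is read out between the reflections of photon 2, it lies between
$\max[\eta^*,(1-1/e)r^2]$ and $r^2$. Within the model used here, Eq.~(\ref{univ})
rules out anything above $r^2$ at unit fidelity. Going further requires
auxiliary photons or a different spin-photon interaction.

\end{document}
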